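# On the Comparison of Discounted-Sum Automata: A Short Undecidability Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the comparison of nondeterministic discounted-sum automata with multiple discount factors. Boker and Hefetz proved that, even with integral factors, equivalence and non-strict containment are undecidable on finite and infinite words, and so is strict containment on finite words.

We give a short proof of this theorem. Three deterministic automata write down, as decimal fractions, a claimed computation, its image one step forward, and its image one step backward. At the first error, one of the two images falls below the original. Changing one constant shows that strict containment is also undecidable on infinite words, a case that was left open.

We also shorten the proof of their decidability result for automata that have one discount factor each, and lower its bound from PSPACE to PTIME.

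## 1 Introduction

Checking a system against a specification is often a containment or equivalence test between automata. When the automata assign numbers to words, the test is whether $\mathcal A(w)\le\mathcal B(w)$, $\mathcal A(w)<\mathcal B(w)$, or $\mathcal A(w)=\mathcal B(w)$ holds for every word $w$ [7].

In a nondeterministic discounted-sum automaton (NDA), the influence of the weights shrinks by a fixed factor $\lambda>1$ at each step. Comparison is decidable for a common integral factor [6]. For rational factors, even universality is open [2]. Boker and Hefetz introduced NMDAs, in which every transition has its own factor [3], and proved that comparing integral NMDAs is undecidable [4, Theorems 1–3].

Their reduction adapts a scheme used for sum and limit-average automata [1, 9]. A telescoping identity turns products of discount factors into counters. Eight gadgets then detect the different ways in which a command sequence can fail to describe a halting computation, several of them by guessing the position of the fault. The journal version [5] follows the same scheme and lists strict containment on infinite words as open. We know of no other proof.

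We replace the gadgets by a single comparison of decimal fractions. Encode the two counters of a machine by one number, so that every command is a multiplication, and let the input word list the successive numbers in unary. An automaton $\mathcal D$ writes this list as blocks $0\cdots01$ after the decimal point, so a longer block means a smaller value. An automaton $\mathcal F$ writes instead what each number should be according to its predecessor, and an automaton $\mathcal B$ writes what it should be according to its successor.

For example, suppose the machine multiplies by $2$ and then by $3$, so that the true list begins $1,2,6$. If the word claims $1,2,5$, then $\mathcal F$ begins $1,2,6$ and falls below $\mathcal D$. If it claims $1,2,7$, then $\mathcal B$ begins $1,\frac73$ and falls below $\mathcal D$. Thus $\min(\mathcal F,\mathcal B)$ detects errors in both directions without guessing where they are.

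This yields the undecidability theorems of [4] (Theorems 1 and 3 below) and the open case (Theorem 2). The only result we assume for them is that halting of two-counter machines is undecidable.

Several ingredients are classical. The encoding of two counters by one number is Minsky's [11]. Representing a string by its numerical value and a power of the base appears in Paterson's proof for matrix mortality [12]. Matching a computation with a shifted copy of itself underlies the textbook proof for Post's correspondence problem [14, Section 5.2]. Our contribution is to add the backward copy, which expresses an equality by two inequalities with the same lower side.

For the decidability result of [4], we keep the key observation of that paper: after enough steps, the smaller discount factor dictates the optimal choices. For Markov decision processes this observation and a corresponding algorithm are due to Feinberg and Shwartz [10]; see also [8]. Applying it to a product graph merges the two cases of [4] and gives polynomial time (Theorem 4). This part is independent of the undecidability proof.

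## 2 Preliminaries

**Words.** A word is a finite or infinite sequence of letters from a finite alphabet. As in [4], comparison on finite words excludes the empty word.

**Automata.** An *NMDA* is a finite automaton with a nonempty set of initial states, in which each transition $t$ has a rational weight $\gamma(t)$ and a rational discount factor $\rho(t)>1$. A finite or infinite run $t_0t_1\cdots$ has the value
$$\sum_i \frac{\gamma(t_i)}{\rho(t_0)\cdots\rho(t_{i-1})},$$
and $\mathcal A(w)$ is the infimum of the values of the runs of $\mathcal A$ on $w$. All automata are complete, meaning that every state has a transition on every letter.

An NMDA is *integral* if its discount factors are integers, and a *$\lambda$-NDA* if they all equal $\lambda$. The deterministic versions are called *DMDA* and *$\lambda$-DDA*. The disjoint union $\mathcal A\cup\mathcal B$ computes $\min(\mathcal A,\mathcal B)$. We write $\mathcal A\le\mathcal B$, $\mathcal A<\mathcal B$ and $\mathcal A\equiv\mathcal B$ when the corresponding relation holds on all words of the kind considered.

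**Counter machines.** A two-counter machine $\mathcal M$ has counters $x,y$, initially $0$, and finitely many locations, with initial location $\ell_0$. Each location either increments or decrements a counter and moves to a fixed location, or branches on whether a counter is $0$, or is *halting*. Decrements are guarded by tests, so the computation never decrements a zero counter. It is undecidable whether $\mathcal M$ reaches a halting location [11].

We represent the counters by $n=2^x3^y$. A step from a non-halting location $\ell$ then has the form
$$(\ell,n)\ \longmapsto\ \big(\mathrm{next}(\ell,n),\ m(\ell)\cdot n\big).$$
Here $m(\ell)$ is $2$ or $3$ for an increment, $\frac12$ or $\frac13$ for a decrement, and $1$ for a test. A test asks whether $n$ is divisible by $2$ or by $3$. Hence $\mathrm{next}(\ell,n)$ makes sense for every positive integer $n$, and depends only on $\ell$ and $n\bmod 6$. For halting $\ell$ we put $\mathrm{next}(\ell,n)=\ell$.

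## 3 Comparison of NMDAs

We first observe that multiple discount factors let an automaton write digits at a varying pace. By a *transducer* we mean a complete deterministic finite automaton that writes a nonempty finite string over $\{0,1\}$ on each transition.

**Lemma 1.** *From a transducer $T$ one can construct an integral DMDA whose value on every finite or infinite word $w$ is the decimal fraction $0.T(w)$, where $T(w)$ is the output of $T$ on $w$.*

*Proof.* Give a transition that writes $z$ the weight $0.z$ and the discount factor $10^{|z|}$. The claim follows from $0.zz'=0.z+(0.z')/10^{|z|}$. ∎

### 3.1 The Reduction

Fix a two-counter machine $\mathcal M$ and a constant $h\in\{\frac12,2\}$.

The alphabet is $\{0,1\}$, and the *block* of length $n\ge1$ is $0^{n-1}1$. Every word $w$ splits uniquely into blocks, possibly followed by a finite or infinite tail of zeros. Let $n_1,n_2,\dots$ be the lengths of these blocks; this list may be empty, finite or infinite. We read $w$ as a claimed computation $(\ell_0,n_0),(\ell_1,n_1),\dots$, where
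$$n_0=1,\qquad \ell_{i+1}=\mathrm{next}(\ell_i,n_i).$$
The *forward* and *backward multipliers* of step $i$ are
$$(f_i,b_i)=\begin{cases}\big(m(\ell_i),\,1/m(\ell_i)\big)&\text{if $\ell_i$ is not halting,}\\ (h,h)&\text{if $\ell_i$ is halting.}\end{cases}$$

For a list $s_0,s_1,\dots$ of positive integer multiples of $\frac16$, let
$$\langle s_0,s_1,\dots\rangle=\sum_i 10^{-6(s_0+\dots+s_i)}.$$
This is the decimal fraction made of blocks of lengths $6s_0,6s_1,\dots$; the factor $6$ only clears denominators. Decimal fractions with digits in $\{0,1\}$ are ordered by their first differing digit, which gives the following rule.

> $(*)$ At the first position where two lists differ, the list that has the larger entry, or that has ended, has the smaller value.

**Lemma 2.** *One can construct integral DMDAs $\mathcal D,\mathcal F,\mathcal B$ such that for every finite or infinite word $w$,*
$$\begin{aligned}
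\mathcal D(w)&=\langle n_0,\ n_1,\ n_2,\ \dots\rangle,\\
\mathcal F(w)&=\langle n_0,\ f_0n_0,\ f_1n_1,\ \dots\rangle,\\
\mathcal B(w)&=\langle b_0n_1,\ b_1n_2,\ b_2n_3,\ \dots\rangle,
\end{aligned}$$
*where each list continues as long as the numbers $n_i$ in it exist.*

*Proof.* By Lemma 1, it suffices to describe three transducers. Writing $0^{k-1}\sigma$ for each input letter $\sigma$ stretches a block by a factor of $k$, and turns a tail of zeros into zeros. While reading block $i\ge1$, the transducers use the positive integers $k=6$, $k=6f_i$ and $k=6b_{i-1}$, respectively.

To know $k$, a transducer stores $\ell_{i-1}$, $\ell_i$, and the number modulo $6$ of letters read in the current block. It starts with $(\ell_0,\mathrm{next}(\ell_0,1),0)$. At the end of block $i$ it knows $n_i\bmod 6$, and hence $\ell_{i+1}$.

The leading entries $n_0$ of $\mathcal D$ and $n_0,f_0n_0$ of $\mathcal F$ do not depend on $w$. Their blocks are prepended to the first output, using a fresh copy of the initial state. ∎

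Let $\mathcal N=\mathcal F\cup\mathcal B$. Call step $i\ge0$ of $w$ *correct* if $n_{i+1}$ exists, $\ell_i$ is not halting, and $n_{i+1}=m(\ell_i)\,n_i$. If all steps before $i$ are correct, then $(\ell_0,n_0),\dots,(\ell_i,n_i)$ is the beginning of the true computation of $\mathcal M$. In particular, a word with only correct steps exists iff $\mathcal M$ does not halt, and such a word is infinite.

**Lemma 3.**

1. *If all steps of $w$ are correct, then $\mathcal N(w)=\mathcal D(w)$.*
2. *If $i$ is the first incorrect step of $w$ and $f_ib_i\ge1$, then $\mathcal N(w)<\mathcal D(w)$.*
3. *If $\mathcal M$ halts and $h=\frac12$, then $\mathcal N(w)>\mathcal D(w)$ for some finite word and for some infinite word $w$.*

*Proof.* A correct step $j$ satisfies $f_jn_j=n_{j+1}$ and $b_jn_{j+1}=n_j$. This proves (1). It also shows that if all steps before $i$ are correct, then
$$\begin{aligned}
\mathcal D(w)&=\langle n_0,\dots,n_{i-1},\ n_i,\ n_{i+1},\ \dots\rangle,\\
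\mathcal F(w)&=\langle n_0,\dots,n_{i-1},\ n_i,\ f_in_i,\ \dots\rangle,\\
\mathcal B(w)&=\langle n_0,\dots,n_{i-1},\ b_in_{i+1},\ \dots\rangle.
\end{aligned}$$

(2) Suppose that $\mathcal F(w)\ge\mathcal D(w)$ and $\mathcal B(w)\ge\mathcal D(w)$. By $(*)$, the list of $\mathcal B$ cannot end just before position $i$, so $n_{i+1}$ exists. By $(*)$ again,
$$f_in_i\le n_{i+1}\qquad\text{and}\qquad b_in_{i+1}\le n_i.$$
Multiplying gives $f_ib_i\le1$. Hence $f_ib_i=1$ and both inequalities are equalities. Since $h^2\ne1$, the location $\ell_i$ is not halting. So step $i$ is correct, a contradiction.

(3) Let $(\ell_0,n_0),\dots,(\ell_i,n_i)$ be the computation of $\mathcal M$ up to its first halting location. Let $w$ consist of blocks of lengths $n_1,\dots,n_i$ and one more block of length $n_{i+1}=n_i$. As $f_i=b_i=\frac12$, we have $f_in_i<n_{i+1}$ and $b_in_{i+1}<n_i$. By $(*)$, both $\mathcal F(w)$ and $\mathcal B(w)$ exceed $\mathcal D(w)$. The values on $w0^\omega$ are the same. ∎

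### 3.2 Undecidability of Comparison

The choice $h=\frac12$ gives Theorems 1 and 2 of [4].

**Theorem 1.** *Given an integral NMDA $\mathcal N$ and an integral DMDA $\mathcal D$, each of the following is undecidable: $\mathcal N\le\mathcal D$ on finite words, $\mathcal N<\mathcal D$ on finite words, and $\mathcal N\le\mathcal D$ on infinite words.*

*Proof.* Take $h=\frac12$. If $\mathcal M$ halts, all three statements fail by Lemma 3(3).

Suppose that $\mathcal M$ does not halt. If $w$ has a first incorrect step $i$, then $\ell_i$ lies on the true computation and is not halting. So $f_ib_i=1$, and $\mathcal N(w)<\mathcal D(w)$ by Lemma 3(2). Otherwise $w$ is infinite, and $\mathcal N(w)=\mathcal D(w)$ by Lemma 3(1). Thus all three statements hold. ∎

The choice $h=2$ answers the question left open in [4, 5].

**Theorem 2.** *Given an integral NMDA $\mathcal N$ and an integral DMDA $\mathcal D$, it is undecidable whether $\mathcal N<\mathcal D$ on infinite words.*

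*Proof.* Take $h=2$, so that $f_ib_i\ge1$ always. By Lemma 3(1,2), $\mathcal N<\mathcal D$ iff every infinite word has an incorrect step, that is, iff $\mathcal M$ halts. ∎

Equivalence follows by the same standard step as in [4, Theorem 3].

**Theorem 3.** *Equivalence of integral NMDAs is undecidable, both on finite and on infinite words.*

*Proof.* We have $\mathcal N\le\mathcal D$ iff $\mathcal N\equiv\mathcal N\cup\mathcal D$. Apply Theorem 1. ∎

The introduction of [4] also mentions equivalence with one side deterministic. The theorem proved there, and restated in [5], concerns two NMDAs, as does ours.

The instances in Theorems 1 and 2 are quite restricted. The alphabet is binary, and the only nondeterminism of $\mathcal N$ is the choice between two initial states. Since $\mathcal D$ always stretches by $6$, it can be taken to be one fixed automaton with two states. Scaling by a common denominator makes all weights integers.

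## 4 Comparison of NDAs with Different Discount Factors

We reduce comparison to finding a cheapest path in a graph. As in [4], weights are written in binary and discount factors in unary. Graphs are finite and directed, may have parallel edges, and have an edge leaving every vertex.

We use the following standard fact [13, Chapter 6]. For rational edge weights $\alpha$ and a rational $\lambda>1$, let $V(s)$ be the minimum of $\sum_i\alpha(e_i)/\lambda^i$ over the infinite paths $e_0e_1\cdots$ from $s$. Then $V(s)=\min_{e:s\to s'}\big(\alpha(e)+V(s')/\lambda\big)$, and $V$ is computable in polynomial time by linear programming.

The *slack* of an edge $e:s\to s'$ is $\alpha(e)+V(s')/\lambda-V(s)\ge0$, and $e$ is *$V$-tight* if its slack is $0$. Every vertex has a $V$-tight outgoing edge. By telescoping, every infinite path from $s$ satisfies
$$\sum_i\frac{\alpha(e_i)}{\lambda^i}=V(s)+\sum_i\frac{\mathrm{slack}(e_i)}{\lambda^i}.$$

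**Lemma 4.** *Consider a graph with a source $s_0$, rational edge weights $\alpha,\beta$, and rational factors $\lambda,\mu>1$. Let a path $e_0e_1\cdots$ cost $\sum_i\big(\alpha(e_i)/\lambda^i+\beta(e_i)/\mu^i\big)$. The infinite paths from $s_0$ have a minimum cost $c$. In polynomial time one can compute $c$, and a graph $H$ whose infinite paths from its source are exactly the copies of the paths of cost $c$.*

*Proof.* If $\lambda=\mu$, replace $(\alpha,\beta,\mu)$ by $(\alpha+\beta,0,2\lambda)$. By symmetry we may therefore assume $\lambda<\mu$. Compute $V$ for $(\alpha,\lambda)$. Let $\varepsilon$ be the least positive slack, or $1$ if there is none, and let $K=2\max_e|\beta(e)|\cdot\mu/(\mu-1)$. Let $k\ge0$ be the least integer with $(\mu/\lambda)^k>K/\varepsilon$.

Suppose that a path takes an edge that is not $V$-tight at a position $j\ge k$, and take the first such $j$. Continuing with $V$-tight edges from position $j$ instead saves at least $\varepsilon/\lambda^j$ in the $\alpha$-part. It loses at most $K/\mu^j<\varepsilon/\lambda^j$ in the $\beta$-part. So only paths that are $V$-tight from position $k$ on need be considered.

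Let $W$ be the analogue of $V$ for $(\beta,\mu)$ on the subgraph of $V$-tight edges. The least remaining cost from a vertex $s$ at position $i\le k$ is then given by
$$C_k(s)=\frac{V(s)}{\lambda^k}+\frac{W(s)}{\mu^k},\qquad
C_i(s)=\min_{e:s\to s'}\Big(\frac{\alpha(e)}{\lambda^i}+\frac{\beta(e)}{\mu^i}+C_{i+1}(s')\Big)\quad(i<k).$$
Thus $c=C_0(s_0)$. A path has cost $c$ iff its first $k$ edges attain these minima and its later edges are both $V$-tight and $W$-tight. These conditions define $H$ on $k+1$ copies of the vertex set.

As $V$ is computed in polynomial time, $K/\varepsilon$ has polynomially many bits. If $S$ bounds the numerators and denominators of $\lambda$ and $\mu$, then $\mu/\lambda\ge1+1/S^2$, so $(\mu/\lambda)^{S^2}\ge2$. Hence $k$ is polynomial, and so are the bit lengths of the numbers $C_i(s)$. ∎

**Theorem 4.** *Given a $\lambda$-NDA $\mathcal A$ and a $\mu$-DDA $\mathcal D$ with rational $\lambda,\mu>1$, on finite or infinite words, one can decide in polynomial time whether $\mathcal A\ge\mathcal D$ and whether $\mathcal A>\mathcal D$.*

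*Proof.* Take the product of $\mathcal A$ and $\mathcal D$, with a fresh source that has the outgoing edges of all initial pairs. Let $\alpha$ be the weights of $\mathcal A$ and $\beta$ the negated weights of $\mathcal D$. A path from the source corresponds to a run of $\mathcal A$ on some word $w$, and costs the value of this run minus $\mathcal D(w)$. Apply Lemma 4. On infinite words, $\mathcal A\ge\mathcal D$ iff $c\ge0$, and $\mathcal A>\mathcal D$ iff $c>0$.

For finite words, first add a vertex $z$, with edges of weights $\alpha=\beta=0$ to $z$ from every vertex other than the source, including $z$ itself. The infinite paths that visit $z$ have exactly the costs of the nonempty finite paths of the product. The cost of any other infinite path is a limit of such costs. Hence $\mathcal A\ge\mathcal D$ iff $c\ge0$. Also, $\mathcal A>\mathcal D$ iff either $c>0$, or $c=0$ and no copy of $z$ is reachable in $H$. ∎

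The graph $H$ also decides $\mathcal A\equiv\mathcal D$. The infimum over the runs on a word is attained, by compactness. So equivalence holds iff $c=0$ and every word labels a path of $H$ from the source, followed in the finite case by an edge to a copy of $z$. This is a universality test for a nondeterministic finite automaton of polynomial size (by König's lemma in the infinite case), and is therefore in PSPACE.

An NDA with an integral factor can be effectively determinized, on finite and on infinite words [6]. Applying Theorem 4 in both directions recovers the remaining result of [4].

**Corollary 1.** *Equivalence, strict containment and non-strict containment are decidable for two NDAs with possibly different integral discount factors, on finite and on infinite words.*

## 5 Conclusions

Comparison of integral NMDAs is undecidable because they can write digits at different speeds. A single initial choice, between checking a computation forward and checking it backward, suffices for all four variants of containment. Our reduction needs both options, so it does not settle the comparison of two deterministic integral NMDAs.
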